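\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calZ}{{\mathcal Z}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
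\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The number of integral rational curves on a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Yau--Zaslow number of a class $\beta$ on a K3 surface includes
  contributions from reducible and non-reduced curves. We determine these
  contributions and remove them, for every class on every projective K3
  surface. The result is a non-negative integer $r_\beta$, computed from the
  Picard lattice and its effective cone by an explicit sum over partitions. It
  counts the rational members of $|\beta|$ with non-negative multiplicities. A
  member with nodal support has multiplicity 1 if it is integral, and 0
  otherwise. Consequently $|\beta|$ contains at most $r_\beta$ integral
  rational curves. Equality holds for all $\beta$ if and only if every finite
  union of rational curves on the surface is nodal. We deduce that in Picard
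  rank one the integral curves make up an exponentially small part of the
  Yau--Zaslow number, and that a very general double plane has exactly
  $478950624$ integral rational curves in three times its polarization.
\end{abstract}

\maketitle

Let $X$ be a complex projective K3 surface and $\beta\neq0$ an effective
divisor class on it. Rational curves on $X$ are rigid, so the linear system
$|\beta|$ contains a finite number $N_\beta$ of integral rational curves. This
paper is about the computation of $N_\beta$.

Define integers $G_n$ by
  \[ \sum_{n\ge0} G_nq^n=\prod_{k>0}(1-q^k)^{-24}=1+24q+324q^2+3200q^3+\cdots \]
and $G_n=0$ for $n<0$. If all members of $|\beta|$ are integral, then
$G_{\beta^2/2+1}$ is the number of rational ones, each weighted by the Euler
number of its compactified Jacobian \cite{YZ}, \cite{Be}. For the primitive
class of a general K3 surface all these curves are nodal \cite{C2}, so the
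weights are 1.

The first non-primitive case was treated by Gathmann \cite{Ga}. On the double
cover of $\PP^2$ branched along a general sextic, with its polarization $L$, he
found $N_{2L}=70956$ and showed that the difference to $G_5=176256$ comes from
unions and doubles of curves in $|L|$. He then conjectured a multiple cover
formula for the genus 0 Gromov--Witten invariants in all classes. It was proved
for divisibility 2 in \cite{LL}, \cite{W}, and in general by Klemm, Maulik,
Pandharipande and Scheidegger \cite{KMPS}. Much less is known about the
enumerative side of his question. Wu \cite{W} computed the contributions of the
non-integral curves in $|2L|$ in every genus, and Li and Wu \cite{LW} treated
$|mL|$ for $m\le5$ under a transversality assumption on the rational curves. We
refer to \cite{D} for a recent survey. The difficulty is that a member of
$|\beta|$ can have components of high multiplicity, which may moreover meet in
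arbitrarily bad singularities.

To state our result, let $s_{\lambda/\eta}$ be the skew Schur function
evaluated at $(q^{1/2},q^{3/2},q^{5/2},\dots)$, and for two partitions put
\begin{equation}\label{kernel}
  K_{\lambda\mu}=\frac1{s_\lambda s_\mu}\sum_\eta s_{\lambda/\eta}\,s_{\mu/\eta}
  \ \in\QQ(q).
\end{equation}
Given non-negative integers $r_\beta$, make a list $\beta_1,\beta_2,\dots$ in
which every effective class $\beta\ne0$ occurs $r_\beta$ times. Set
\begin{equation}\label{series}
  \calZ_r=\sum_{\lambda_1,\lambda_2,\dots}\ \prod_i
     s_{\lambda_i}^2\,K_{\lambda_i\lambda_i}^{\beta_i^2/2+1}\,
     x^{|\lambda_i|\beta_i}
     \prod_{i<j}K_{\lambda_i\lambda_j}^{\beta_i\cdot\beta_j},
\end{equation}
where the $\lambda_i$ are partitions, almost all empty. We will show that there
is exactly one choice of the $r_\beta$ for which
\begin{equation}\label{main}
  \lim_{q\to1}\,(1-q)^2\log\calZ_r=\sum_{\beta}G_{\beta^2/2+1}\Li_3(x^\beta),
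  \qquad \Li_3(x)=\sum_{k>0}\frac{x^k}{k^3}.
\end{equation}
The coefficient of $x^\beta$ on the left is $r_\beta$ plus a polynomial in the
$r_\gamma$ for smaller classes $\gamma$, so \eqref{main} is a recursion. The
right hand side is the Gromov--Witten potential of \cite{KMPS}, although we
will not use this fact.

Call an effective divisor \emph{rational} if all its components are rational
curves, and \emph{nodal} if its support has only nodes. Our main theorem
\ref{thm-main} says that on every projective K3 surface
  \[ r_\beta=\sum_{Z\in|\beta|\text{ rational}}b(Z), \]
where $b(Z)$ is a non-negative integer that depends only on a neighborhood of
$Z$. If $Z$ is integral then $b(Z)$ is the Euler number of its compactified
Jacobian. If $Z$ is nodal and not integral then $b(Z)=0$. This extends
Beauville's theorem to all classes. It follows that
  \[ N_\beta\le r_\beta, \]
with equality when the rational members of $|\beta|$ are nodal. Conversely, if
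equality holds for all $\beta$, then all rational divisors on $X$ are nodal.

We do not prove that all rational divisors on a very general K3 surface are
nodal. This is an open problem already for integral curves \cite{C1}; the
theorem shows it to be equivalent to the equalities $N_{mL}=r_{mL}$. Our two
applications do not depend on it. First, on every K3 surface of Picard rank one
the ratio of $N_{mL}$ to the Yau--Zaslow number tends to zero exponentially
in $m$. Second, for a very general double plane the sequence $324$, $70956$
continues with $N_{3L}=478950624$.

The proof uses Euler numbers of moduli spaces of sheaves, as in \cite{Be} and
\cite{W}. Section \ref{sec-series} establishes the formal properties of the
series \eqref{series}. In section \ref{sec-nodal} we use stable pairs to show
that it gives the contribution of every nodal rational divisor, whatever its
multiplicities. In section \ref{sec-deform} we reduce an arbitrary rational
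divisor to nodal ones and prove the main theorem. Here we deform only a
neighborhood of the divisor, which has far more deformations than $X$ itself.
The idea of achieving transversality by regluing a complex manifold is taken
from Pardon's work on threefolds \cite{Pa}. The applications are given in
section \ref{sec-appl}.


\section{The partition series of a graph}\label{sec-series}

In this section we show that the limit in \eqref{main} exists and that the
equation can be solved. No geometry is involved yet. Graphs are finite and may
have loops and multiple edges. We write $\theta_k=(1-q^k)^2/q^k$ and
$\theta=\theta_1$, so that $s_{(1)}^2=1/\theta$ and $K_{(1)(1)}=1+\theta$.

\begin{definition}
  For a graph $\Gamma$ with vertex set $I$ we set
    \[ \calZ_\Gamma=\sum_{(\lambda_i)_{i\in I}}\ \prod_{i\in I}
       s_{\lambda_i}^2x_i^{|\lambda_i|}\prod_{\text{edges }ij}
       K_{\lambda_i\lambda_j}\ \in\QQ(q)[[x_i:i\in I]]. \]
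\end{definition}

We need one known result about symmetric functions. Let $\sigma$ be the
alphabet $(q^{1/2},q^{3/2},\dots)$; its power sums satisfy
$p_n[\sigma]^2=1/\theta_n$. For another alphabet $Y$ let
$H_\lambda[Y]=s_\lambda[\sigma Y]/s_\lambda$. Let $\psi_k$ be the substitution
$q\mapsto q^k$, $x\mapsto x^k$, $p_n[Y]\mapsto p_{kn}[Y]$.

\begin{lemma}[\cite{HLR}]\label{hlr}
  For $v\ge0$ alphabets $Y_1,\dots,Y_v$ we have
    \[ \log\sum_\lambda s_\lambda^2\,x^{|\lambda|}\prod_{h=1}^vH_\lambda[Y_h]
       =\sum_{k>0}\frac{\psi_k(\Lambda)}{k\,\theta_k}, \]
  where $\Lambda$ is a power series in $x$ without constant term whose
  coefficients are polynomials in $q^{\pm1}$ and the $p_n[Y_h]$.
\end{lemma}

\begin{proof}
  For $v=0$ this is Cauchy's identity, with $\Lambda=x$. For $v>0$ the sum over
  $\lambda$ is the genus 0 Cauchy function $\Omega(\sqrt q,1/\sqrt q)$ of
  \cite{HLR}, since $H_\lambda[Y]$ is the Macdonald polynomial $\tilde
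  H_\lambda(Y;q,q^{-1})$. By theorem 1.2.3 of that paper, the coefficients of
  $\Lambda$ in the monomial basis are, up to powers of $q$, the $E$-polynomials
  of generic character varieties of the $v$-punctured sphere.
\end{proof}

The following expansion into diagrams is in the spirit of Mellit's integrality
argument \cite{Me}. Part (iii) is the combinatorial counterpart of Toda's
Jacobian localization \cite{T2}.

\begin{proposition}\label{graph}
  There are numbers $a_\Gamma(d)\in\QQ$ for $0\ne d\in\NN^I$ with the following
  properties.
  \begin{enumerate}
  \item[(i)] $\lim_{q\to1}(1-q)^2\log\calZ_\Gamma=\sum_da_\Gamma(d)\Li_3(x^d)$.
  \item[(ii)] In the expansion of $\log\calZ_\Gamma$ at $q=0$, the coefficient
    of $q^nx^d$ is $n\,a_\Gamma(d)+O(1)$ as $n\to\infty$ through integers prime
    to $\gcd(d)$.
  \item[(iii)] If $\tilde\Gamma\to\Gamma$ is a covering of degree $N$, then
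    $N\,a_\Gamma(d)=\sum a_{\tilde\Gamma}(\tilde d)$, summed over all $\tilde
    d$ with push-forward $d$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Take an alphabet $Y_h$ for each half-edge $h$ of $\Gamma$. Define a linear
  functional $\langle\,\cdot\,\rangle$ on polynomials in the $p_n[Y_h]$ by
  Wick's rule: sum over all ways to match the factors of a monomial in pairs
  $p_n[Y_h]$, $p_n[Y_{h'}]$ with $\{h,h'\}$ an edge, and give each pair the
  weight $n\theta_n$. For each edge this is the Hall scalar product in the
  alphabets $\sigma Y_h$ and $\sigma Y_{h'}$. Since
  $s_\lambda H_\lambda[1+Y]=\sum_\eta s_{\lambda/\eta}\,s_\eta[\sigma Y]$, we
  have $\langle H_\lambda[1+Y_h]\,H_\mu[1+Y_{h'}]\rangle=K_{\lambda\mu}$. The
  substitution $Y\mapsto1+Y$ commutes with $\psi_k$. Applying lemma \ref{hlr}
  at each vertex we thus get
    \[ \calZ_\Gamma=\Big\langle\exp\sum_{i\in I}\sum_{k>0}
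       \frac{\psi_k(\Lambda_i)}{k\,\theta_k}\Big\rangle, \]
  where $\Lambda_i$ is a series as in the lemma, in $x_i$ and the alphabets of
  the half-edges at $i$, that depends only on the valence of $i$.

  Hence $\log\calZ_\Gamma$ is a sum over connected diagrams, finitely many for
  each monomial $x^d$. A diagram consists of $m$ numbered \emph{blocks} joined
  by \emph{links}. A block is a vertex $i$, a label $k>0$ and a term of
  $\psi_k(\Lambda_i)$. The links match the power sums in these terms as above.
  The weight of a diagram is the product of $1/m!$, the coefficients of the
  chosen terms (including their powers of $x$), a factor $1/(k\theta_k)$ for
  each block, and a factor $n\theta_n$ for each link. Note that $n$ is
  divisible by the labels at both ends of the link.

  A weight can have poles in $\CC^*$ only at roots of unity. Let $\zeta$ have
  order $l\ge1$, and let $V$ be the set of blocks whose label is divisible by
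  $l$. Each block in $V$ contributes a double pole at $\zeta$, and each link
  with an end in $V$ a double zero. By connectedness there are at least $|V|$
  such links, unless the diagram is a tree and $V$ contains all blocks, in
  which case there are $|V|-1$.

  Let $T=\sum T_d\,x^d$ be the sum of the weights of the trees whose labels
  have no common divisor. We conclude that the only possible pole of $T_d$ in
  $\CC^*$ is at $q=1$, and has order at most 2. Multiplying all labels of a
  tree by $k$ applies $\frac1k\psi_k$ to its weight, because a tree has one
  block more than it has links. Therefore
    \[ \log\calZ_\Gamma\equiv\sum_{k>0}\tfrac1k\,\psi_k(T)
       \quad\text{modulo }\QQ[q^{\pm1}][[x_i:i\in I]]. \]
  Statements (i) and (ii) follow, with $a_\Gamma(d)=\lim_{q\to1}(1-q)^2T_d$.
  Finally, a tree diagram for $\Gamma$ has exactly $N$ lifts to
  $\tilde\Gamma$, one for each lift of the vertex of its first block. This
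  gives (iii).
\end{proof}

\begin{example}\label{small}
  The number $a_\Gamma(d)$ depends only on the subgraph induced on the support
  of $d$, and vanishes if this subgraph is disconnected.
  \begin{enumerate}
  \item[(i)] If all $d_i\le1$, the coefficient of $x^d$ in $\log\calZ_\Gamma$
    is the sum of $\theta^{\#\text{edges}-\#\text{vertices}}$ over the
    connected spanning subgraphs of the support. So $a_\Gamma(d)$ is the number
    of spanning trees.
  \item[(ii)] For a single vertex without loops, Cauchy's identity gives
    $a_\Gamma(1)=1$ and $a_\Gamma(k)=0$ for $k>1$.
  \item[(iii)] Let $\Gamma$ be a star with $k\ge1$ leaves, and let $d$ be 2 at
    the center and 1 at the leaves. From $s_{(2)}^{-1}=\theta(1+q)$ and
    $s_{(1,1)}^{-1}=\theta(1+q^{-1})$ one finds that the coefficient of $x^d$
    in $\log\calZ_\Gamma$ is
      \[ \theta^{-2}\big((1+q)^{k-2}+(1+q^{-1})^{k-2}-2^{k-1}\big). \]
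    Hence $a_\Gamma(d)=2^{k-4}(k-1)(k-2)$. For $k=4$ this is 6, the Euler
    number of a Kodaira fiber of type $I_0^*$.
  \end{enumerate}
\end{example}

We now pass from graphs to classes. Let $S$ be a submonoid of a free abelian
group with an even symmetric bilinear form. Assume that each element of $S$ is
a sum of non-zero elements in only finitely many ways, and write
$\gamma\le\beta$ if $\beta-\gamma\in S$. For a function $r:S\setminus0\to\NN$,
formula \eqref{series} defines a series $\calZ_r$.

\begin{lemma}\label{phi}
  The limit $\Phi(r)=\lim_{q\to1}(1-q)^2\log\calZ_r$ exists. Its coefficient at
  $x^\beta$ is $r(\beta)$ plus a polynomial in the $r(\gamma)$ with
  $\gamma<\beta$. Thus $\Phi$ extends to a bijection from the functions
  $S\setminus0\to\QQ$ to the series with rational coefficients and no constant
  term. If $\pi:S'\to S$ is additive, preserves the forms and has finite
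  fibers, then $\pi_*\Phi(r)=\Phi(\pi_*r)$.
\end{lemma}

\begin{proof}
  At $q=1$ the function $s_{\lambda/\eta}$ has a pole of order
  $|\lambda|-|\eta|$ for $\eta\subset\lambda$, so $K_{\lambda\mu}$ is regular
  there with value 1. Hence, if we allow arbitrary integers as the numbers of
  edges and loops in $\calZ_\Gamma$, each Laurent coefficient of
  $\log\calZ_\Gamma$ at $q=1$ is a polynomial in these numbers. Poles of order
  greater than 2 are absent for non-negative values by proposition \ref{graph},
  and therefore for all values. So the limit exists.

  Its coefficient at $x^\beta$ is a sum over the vectors $d$ with $\sum
  d_i\beta_i=\beta$. Each summand depends only on the multiset of pairs
  $(\beta_i,d_i)$ with $d_i>0$, and the number of $d$ with a given multiset is
  a polynomial in the values of $r$. The multiset $\{(\beta,1)\}$ contributes
  $r(\beta)$, and all others involve only smaller classes. The last statement
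  is clear from \eqref{series} for functions with values in $\NN$, and follows
  in general because both sides are polynomial in $r$.
\end{proof}


\section{The contribution of nodal cycles}\label{sec-nodal}

We will now identify the numbers $a_\Gamma(d)$ with Euler numbers of moduli
spaces of sheaves. In view of section \ref{sec-deform} this has to be done on
surfaces that need not be compact or algebraic.

\begin{definition}\label{def-b}
  A \emph{symplectic surface} is a 2-dimensional complex manifold $U$ with a
  nowhere vanishing holomorphic 2-form $\Omega$. A \emph{cycle} on $U$ is a
  compact effective divisor $Z=\sum d_iC_i$; its \emph{size} is $|Z|=\sum d_i$.
  For $Z\neq0$ let $M_Z$ be the moduli space of pure one-dimensional sheaves
  $F$ on $U$ with cycle $Z$ and $\chi(F)=1$ such that $\chi(F')\le0$ for all
  proper subsheaves $F'$. We write $e(Z)$ for the Euler number $e(M_Z)$.

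  The \emph{multiplicity} $b$ is the function on the monoid of rational cycles
  on $U$, with the intersection form, defined by
    \[ \Phi(b)=\sum_{Z\ne0\text{ rational}}e(Z)\Li_3(x^Z). \]
\end{definition}

\begin{remark}\label{integral}
  A compact complex space of dimension 1 is projective, and the sheaves in
  $M_Z$ are $\calO_Z$-modules. As $\chi(F)=1$, our condition on subsheaves is
  equivalent to both stability and semistability for any polarization. So $M_Z$
  is projective \cite{S}. By lemma \ref{phi} the number $b(Z)$ depends only on
  a neighborhood of $Z$.

  If $C$ is an integral rational curve, then $M_C$ is its compactified Jacobian
  and $b(C)=e(C)$. By \cite[theorem 1]{FGS} this is the multiplicity of the
  $\delta$-constant stratum in the versal deformation of the singularities of
  $C$. In particular $e(C)\ge1$, with equality if and only if all branches of
  $C$ are smooth (see \cite[(2.17), (2.19)]{D}).
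\end{remark}

The following lemma is proved as in \cite{Be} and \cite{W}.

\begin{lemma}\label{vanish}
  If $Z$ is not rational then $e(Z)=0$.
\end{lemma}

\begin{proof}
  Let $\nu:\tilde C\to Z$ be the normalization of a component of positive
  genus, and let $p>|Z|$ be a prime. The map $H^1(Z,\mu_p)\to H^1(\tilde
  C,\mu_p)$ is surjective, so there is a line bundle $\xi$ of order $p$ on $Z$
  with $\nu^*\xi$ non-trivial. For $F\in M_Z$, the quotient of $\nu^*F$ by its
  torsion is a vector bundle of rank between 1 and $|Z|$. Its determinant shows
  that $F\otimes\xi\not\cong F$. Hence $\ZZ/p$ acts freely on $M_Z$, and $e(Z)$
  is divisible by all large primes.
\end{proof}

For the rest of this section let $D=\bigcup_{i\in I}C_i$ be a nodal curve in
$U$ with rational components and dual graph $\Gamma$. For $Z=\sum d_iC_i$ we
write $x^Z=x^d$. Let $z$ be the second coordinate on $U\times\CC$. A
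\emph{stable pair} \cite{PT1} will be a pure one-dimensional sheaf $F$ on
$U\times\CC$, supported set-theoretically on $D\times0$, with a section whose
cokernel has finite length. Let
  \[ PT=\sum_{Z,n}e(P_{Z,n})\,q^nx^Z, \]
where $P_{Z,n}$ is the space of stable pairs with cycle $Z$ and $\chi(F)=n$.
All this is algebraic: a pure sheaf with cycle at most $Z$ is a sheaf on the
projective curve $P$ defined by the $|Z|$-th power of the ideal of $D\times0$.

The local part of the next lemma is the two-leg vertex of \cite{PT2},
\cite{ORV}; compare also \cite{Ma}. We include the computation because the
exact powers of $q$ matter.

\begin{lemma}\label{vertex}
  $PT=\calZ_\Gamma$.
\end{lemma}

\begin{proof}
  The image of the section of a stable pair is the structure sheaf of a curve
  $\calC$ without embedded points. Using the $\CC^*$-action on $z$, we need
  only count the pairs for which $\calC$ is invariant. This means that
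  $\calO_\calC=\bigoplus_{k\ge1}\calO_{Z_k}z^{k-1}$ for cycles $Z_1\ge
  Z_2\ge\cdots$. Such curves correspond to tuples of partitions $(\lambda_i)$
  by $Z_k=\sum_i\lambda'_{i,k}C_i$, where $\lambda'$ is the transposed
  partition.

  The pairs with a given $\calC$ correspond to the finite length submodules
  $F/\calO_\calC$ of $\bigoplus_pH^1_p(\calO_\calC)$. Their generating series
  is therefore $q^{\chi(\calO_\calC)}$ times a product of local series. We get
  one factor $V_{\lambda_i\lambda_j}$ for each node, and the factor
  $V_{\lambda_i\emptyset}^{2-v_i}$ for the complement of the nodes in $C_i$,
  where $v_i$ is the valence of $i$. Here $V_{\lambda\mu}$ is the generating
  series of the Euler numbers of the spaces of finite length submodules of
    \[ Q=\big(\calO_\calC[u^{-1}]\oplus\calO_\calC[v^{-1}]\big)/\calO_\calC,
       \qquad \calO_\calC=\bigoplus_{k\ge1}
       \CC[u,v]/(u^{\mu'_k}v^{\lambda'_k})\cdot z^{k-1}. \]

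  We compute it with the action of $(\CC^*)^3$. The weight spaces of $Q$ are
  one-dimensional. Their weights are the $(i,j,k)\in\ZZ^3$ with $\max(i,j)\ge0$
  and
    \[ 0\le k<h_0(i,j):=\min(\lambda_{j+1},\mu_{i+1}), \]
  where $\lambda_j=\mu_j=\infty$ for $j\le0$. Multiplication by $u$, $v$ or $z$
  between two of these weight spaces is non-zero. So the complement of an
  invariant submodule of finite length is given by $0\le k<h(i,j)$, where
  $h\le h_0$ is any function that is weakly decreasing in $i$ and $j$ and equal
  to $h_0$ outside a finite set.

  The values of $h$ on the diagonal $i-j=c$ form a partition $\nu^c$. The
  conditions on $h$ say that $\nu^c=\lambda$ for $c\ll0$, that $\nu^c=\mu$ for
  $c\gg0$, and that each step away from $c=0$ adds a horizontal strip. In other
  words, $h$ is a pair of semistandard tableaux of shapes $\lambda/\eta$ and
  $\mu/\eta$, with $\eta=\nu^0$. This pair contributes $q^{w(h)}$ to
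  $s_{\lambda/\eta}s_{\mu/\eta}$, where
    \[ w(h)=\sum_{c<0}(|\lambda|-|\nu^c|)+\sum_{c>0}(|\mu|-|\nu^c|)
       +\tfrac12(|\lambda|+|\mu|)-|\nu^0|. \]
  The length of the submodule is $w(h)-w(h_0)$. Counting each level of $h_0$
  separately gives $w(h_0)=\frac12\sum_k(\lambda'_k-\mu'_k)^2$. Hence
    \[ V_{\lambda\mu}=q^{-\frac12\sum_k(\lambda'_k-\mu'_k)^2}
       s_\lambda s_\mu K_{\lambda\mu}. \]
  On the other hand, by adjunction a cycle $Z_k=\sum m_iC_i$ has
    \[ \chi(\calO_{Z_k})=-\tfrac12Z_k^2=\tfrac12\sum_i(2-v_i)\,m_i^2
       +\tfrac12\sum_{\text{edges }ij}(m_i-m_j)^2. \]
  So the explicit powers of $q$ cancel against $q^{\chi(\calO_\calC)}$, and
  what remains is the term of $\calZ_\Gamma$ indexed by $(\lambda_i)$.
\end{proof}

To get from stable pairs to $M_Z$ we need a weak form of Toda's formula
\cite{T1}. That formula is stated for projective Calabi--Yau threefolds, so we
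give a proof in our situation. It follows Bridgeland \cite{Br2}. Step 2 is a
case of Joyce's no-poles theorem \cite{J}, which we derive using framed sheaves
like those of \cite{JS}.

\begin{lemma}\label{hall}
  Let $Z\neq0$ be a cycle supported on $D$, let $\ell$ be an ample line bundle
  on the thickened curve $P$, and let $N=\ell\cdot Z$. For all large
  $n\equiv1\bmod N$, the coefficient of $q^nx^Z$ in $\log PT$ is $n\,e(Z)$.
\end{lemma}

\begin{proof}
  We discard all terms whose cycle is not $\le Z$. The slope of a sheaf is its
  Euler characteristic divided by the $\ell$-degree of its cycle.

  \emph{Step 1: the Hall algebra.} Consider the motivic Hall algebra
  \cite{Br1}, with rational coefficients, of pure one-dimensional sheaves on
  $P$. It is spanned by families of such sheaves over stacks of finite type
  with affine stabilizers, and $f*g$ is the family of extensions with subsheaf
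  in $f$ and quotient in $g$. We grade it by cycle and Euler characteristic,
  and allow infinite sums in which $\chi$ is bounded below. The class $\LL$ of
  the affine line and all $\LL^k-1$ with $k>0$ act invertibly.

  Call an element \emph{regular} if in each degree it is a linear combination
  of families over varieties, with coefficients in the $\QQ$-algebra generated
  by $\LL^{\pm1}$ and the $[\PP^k]^{-1}$. A regular element $f$ has an Euler
  number $e(f)$, which is a series in $q$ and $x$. We claim that for regular
  $f$ and $g$,
  \begin{equation}\label{poisson}
    \begin{gathered}
    f*g\text{ is regular, with Euler number }e(f)\,e(g),\\
    [f,g]/(\LL-1)\text{ is regular, with Euler number }0.
    \end{gathered}
  \end{equation}
  We may assume that $f$ and $g$ are families $E$ and $F$ over varieties.
  Stratify the product of these so that $\Hom$ and $\Ext^1$, in both
  directions, form vector bundles on each stratum $B$. The contribution of $B$
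  to $f*g$ is then
    \[ \LL^{-\hom(F,E)}\big([B]+(\LL-1)\,[\PP\Ext^1(F,E)]\big), \]
  where $B$ carries the family $E\oplus F$. This proves all of \eqref{poisson}
  except the vanishing, for which we need
    \[ \hom(E,F)-\ext^1(E,F)+\ext^1(F,E)-\hom(F,E)=0. \]
  These groups are the same on $P$ as on $U\times\CC$, because all the
  extensions are pure with cycle $\le Z$. By Serre duality for sheaves with
  compact support \cite{RR}, the sum is the Euler form $\chi(E,F)$ on
  $U\times\CC$. By additivity we may assume that $E$ and $F$ are killed by $z$,
  and then it equals $\chi_U(E,F)-\chi_U(E,F)=0$.

  \emph{Step 2: semistable sheaves.} Let $A_\mu$ be the stack of semistable
  sheaves of slope $\mu$, including the zero sheaf, and let $\epsilon=\log
  A_\mu$. We show that $(\LL-1)\epsilon$ is regular. Let $\tau_k$ be the
  automorphism that multiplies a family $F$ by $\LL^{\chi(F\otimes\ell^k)}$,
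  and put $\delta=\tau_k\epsilon-\epsilon$. By the Baker--Campbell--Hausdorff
  formula,
  \begin{equation}\label{bch}
    \log\big(\tau_k(A_\mu)*A_\mu^{-1}\big)=\delta+R,
  \end{equation}
  where $R$ is a linear combination of terms
  $[f_1,[f_2,\dots,[\epsilon,\delta]\dots]]$ with $f_j\in\{\epsilon,\delta\}$.

  Choose $k$ so large that all non-zero $F$ in $A_\mu$ have
  $H^1(F\otimes\ell^k)=0$ and $\chi(F\otimes\ell^k)>0$. Then $\tau_k(A_\mu)$ is
  the class of the stack of pairs $(F,s)$ with $s\in H^0(F\otimes\ell^k)$. In
  the abelian category of semistable sheaves of slope $\mu$ there is a unique
  smallest subobject of $F$ through which $s$ factors. So
  $\tau_k(A_\mu)=J*A_\mu$, where $J$ is the stack of pairs for which this
  subobject is $F$. These pairs have no non-trivial automorphisms, so $J$ is
  regular, and hence so is the left hand side of \eqref{bch}.

  Now argue by induction on the cycle. The part of $R$ with a given cycle
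  involves only parts of $\epsilon$ and $\delta$ with smaller cycles. For
  these, $(\LL-1)\epsilon$ and $\delta$ are regular. By \eqref{poisson} this
  part of $R$ is regular, and thus the same holds for $\delta$. As $\delta$ is
  in each degree $(\LL-1)\epsilon$ times the class of a projective space, the
  induction is complete.

  Write $e((\LL-1)\epsilon)=\sum m_{Z',n}\,q^nx^{Z'}$. By \eqref{poisson},
  conjugation with $A_\mu^{\pm1}=\exp(\pm\epsilon)$ preserves regularity and
  Euler numbers. Moreover \eqref{bch} for $k=0$ shows that
  $\tau_0(A_\mu)*A_\mu^{-1}$ is regular, with Euler number $\exp\sum
  n\,m_{Z',n}\,q^nx^{Z'}$.

  \emph{Step 3: stable pairs.} A pure quotient of the sheaf of a stable pair
  contains a quotient of $\calO_P$ with finite colength. So its slope is at
  least $c_0=-h^1(\calO_P)$. Choose $c_1>c_0$ such that $H^1(F)=0$ for all
  semistable $F$ of slope $>c_1$. Let $A$ and $A'$ be the stacks of sheaves
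  with Harder--Narasimhan slopes in $(c_1,\infty)$ and $[c_0,c_1]$,
  respectively. Then $A$ is the product of the $A_\mu$ with $\mu>c_1$ in
  decreasing order. Let $A''$ be the stack of sheaves in $A'$ together with a
  section, and $\calP$ the space of stable pairs. We have
    \[ \calP*A*A'=\tau_0(A)*A''. \]
  Indeed, both sides equal the class of the stack of all $(F,s)$ with $s\in
  H^0(F)$ and $F$ having slopes $\ge c_0$. For the left side, take the
  saturation of the image of $s$. For the right side, let $F'\subset F$ be the
  part with slopes $>c_1$ and use $h^0(F)=\chi(F')+h^0(F/F')$.

  With $W=A''*(A')^{-1}$ this reads
  $\calP=(\tau_0(A)*A^{-1})*(A*W*A^{-1})$. The first factor is a product of
  conjugates of the $\tau_0(A_\mu)*A_\mu^{-1}$, and $\calP$ is regular. By step
  2 it follows that $W$ is regular and that
    \[ \log PT=\log e(W)+\sum_{n>c_1\,\ell\cdot Z'}n\,m_{Z',n}\,q^nx^{Z'}. \]
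  As $W$ lives in finitely many degrees, $\log e(W)$ involves only finitely
  many powers of $q$.

  Finally let $n=1+kN$. Then all semistable sheaves with invariants $(Z,n)$ are
  stable, they have a fine moduli space, and $m_{Z,n}$ is its Euler number. A
  stable sheaf is killed by its nilpotent endomorphism $z$, so it is a sheaf on
  $U$. Tensoring with $\ell^{-k}$ gives $m_{Z,n}=e(Z)$.
\end{proof}

\begin{proposition}\label{nodal}
  Let $Z=\sum d_iC_i$ be a nodal rational cycle on a symplectic surface, with
  dual graph $\Gamma$. Then $e(Z)=a_\Gamma(d)$. Moreover $b(Z)=1$ if $Z$ is
  integral, and $b(Z)=0$ otherwise.
\end{proposition}

\begin{proof}
  Integers $n\equiv1\bmod N$ are prime to $\gcd(d)$. So the first statement
  follows from lemmas \ref{vertex} and \ref{hall} and proposition
  \ref{graph}~(ii). The curve $C_i$ has $C_i^2/2+1$ nodes. Hence
  $\calZ_\Gamma=\calZ_r$, where $r$ is the indicator function of the $C_i$ on
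  the monoid they generate. By proposition \ref{graph}~(i) we get
  $\Phi(r)=\Phi(b)$ on this monoid, and thus $r=b$.
\end{proof}


\section{The multiplicities of arbitrary cycles}\label{sec-deform}

In this section we show that $b(Z)$ is always a non-negative integer, by
deforming a neighborhood of $Z$. By a \emph{deformation} of $U$ over a ball $T$
we mean a complex structure on the differentiable manifold $U\times T$ for
which the projection to $T$ is holomorphic, with a relative holomorphic
symplectic form $\Omega_t$, such that the fiber $U_0$ over the origin is $U$.
We allow ourselves to shrink $U$ around the curves under consideration. The
\emph{period} of a cycle $Z$ on $U$ is the function $t\mapsto\int_Z\Omega_t$.

\begin{construction}\label{reglue}
  Let $D=\bigcup C_i$ be a reduced cycle on $U$. Consider the branches of $D$
  at its singular points, and at one chosen smooth point $p_i$ of each $C_i$.
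  Parametrize them by small discs, and take an annulus around the center of
  each disc. These annuli have disjoint neighborhoods with coordinates $(u,v)$,
  $1<|u|<2$, $|v|<\rho$, in which $D=\{v=0\}$ and $\Omega=du\wedge dv$. (Start
  with any product coordinates, and replace $v$ by the integral of the
  coefficient of $\Omega$ with respect to $v$.) Let $\kappa(|u|)$ be a smooth
  function that is 0 for $|u|\le\frac43$, on the side of the center, and 1 for
  $|u|\ge\frac53$. Shrink $U$ so that the parts $\frac43\le|u|\le\frac53$ of
  these charts are closed in $U$.

  Suppose that on each annulus we are given a function $\varphi_t(u)$,
  holomorphic in $u$ and $t$, with $\varphi_0=0$. Declare
  $(u,v+\kappa\varphi_t,t)$ to be holomorphic coordinates on the charts, and
  keep the product structure elsewhere. The two structures agree where $\kappa$
  is locally constant. We get a deformation with
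    \[ \Omega_t=du\wedge d(v+\kappa\varphi_t)
       =\Omega+\varphi_t\,du\wedge d\kappa. \]

  We choose the functions as follows. Deform the parametrizations of the
  branches holomorphically with a parameter $s$. Over its annulus, a deformed
  branch is a graph $v=g_s(u)$. Take $\varphi=g_s$, and at the point $p_i$ add
  $\varepsilon_i/u$ to it. So $T$ has coordinates $s$ and $\varepsilon_i$.

  For $\varepsilon=0$ the holomorphic annuli $v+\kappa g_s=g_s$ join the
  deformed branches to the rest of $D$. Hence $D$ deforms to curves
  $D_s=\bigcup C_{i,s}$, and the periods of the $C_i$ vanish on the $s$-axis.
  It follows that on $T$ the period of $C_i$ is $\varepsilon_i$, up to a
  universal non-zero constant.

  It is classical that the parametrization of a plane curve singularity can be
  deformed so that the image has only nodes. So we can arrange that $D_s$ is
  nodal for small $s\ne0$. We then speak of a \emph{nodal deformation}.
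\end{construction}

\begin{proposition}\label{conserve}
  Let $Z$ be a rational cycle on $U$. Consider a deformation in which every
  non-zero cycle $\le Z$ has a non-zero linear function as its period, and a
  disc $\Delta\subset T$ through $0$ on which the period of $Z$ vanishes. After
  a finite base change and shrinking $\Delta$, the following hold for $0\ne
  t\in\Delta$.
  \begin{enumerate}
  \item[(i)] There are finitely many distinct integral rational curves
    $C_{\alpha,t}\subset U_t$, forming flat families over $\Delta$ with limits
    $Z_\alpha$ at $t=0$, such that the rational cycles on $U_t$ close to $Z$
    are exactly the $Z'=\sum n_\alpha C_{\alpha,t}$ with $\sum n_\alpha
    Z_\alpha=Z$.
  \item[(ii)] $e(Z)=\sum e(Z')$, summed over these cycles.
  \item[(iii)] If the periods of all components of $Z$ vanish on $\Delta$, then
    also $b(Z)=\sum b(Z')$.
  \end{enumerate}
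\end{proposition}

\begin{proof}
  Let $\calD\to T$ be a small neighborhood of $Z$ in the relative Douady space.
  Its points are cycles homologous to $Z$. A sufficiently ample line bundle on
  $Z$ extends to the universal curve over $\calD$, so this family is pulled
  back from a Hilbert scheme of curves in a projective space.

  (i): The curves with only rational components form a Zariski closed subset of
  the Hilbert scheme. So the rational cycles form a closed analytic subset of
  $\calD$. Its fibers over $T$ are discrete: a moving rational curve in $U_t$
  would give a map of generic rank 2 from $\PP^1\times(\text{disc})$ to $U_t$,
  and hence a non-zero holomorphic 2-form on this product. Thus, near $Z$, the
  rational locus is finite over $T$. After a base change, its part over
  $\Delta\setminus0$ is a finite union of sections that tend to $Z$.

  Each section gives a divisor in the smooth threefold $U\times\Delta$. After a
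  further base change, the irreducible components of these divisors have
  integral and distinct fibers for small $t\ne0$. They are Cartier divisors,
  flat over $\Delta$, and they are the required families. Conversely, every sum
  of them with limit $Z$ lies in $\calD$ for small $t$.

  (ii): Pull back Simpson's relative moduli space \cite{S} of stable sheaves
  with $\chi=1$ from the Hilbert scheme. Let $\calM\to\calD$ be the closed
  subspace where the Fitting support of the sheaf is the given cycle. This map
  is proper, with fibers $M_{Z'}$. A flat family of pure one-dimensional
  sheaves on the surfaces $U_t$ has locally a free resolution of length one,
  whose determinant defines a flat family of divisors annihilating it. So
  $\calM$ represents all deformations of the sheaves $F\in M_Z$ to the surfaces
  $U_t$.

  The relative tangent space of $\calM\to T$ at $F$ is $\Ext^1_U(F,F)$, and the
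  obstructions lie in $\Ext^2_U(F,F)=\Hom(F,F)^\vee=\CC$. Hence $\calM$ is
  locally cut out in $T\times\Ext^1_U(F,F)$ by at most one equation. On the
  other hand, $\Omega_t$ integrates to zero over a holomorphic curve. So as a
  set $\calM$ lies over the hyperplane $T_Z$ where the period of $Z$ vanishes.
  By dimension, $\calM\times_TT_Z$ is locally all of $T_Z\times\Ext^1_U(F,F)$.
  Therefore $\calM\times_T\Delta\to\Delta$ is smooth along $M_Z$, and
  everywhere after shrinking $\calD$.

  Embed $\calD$ in $\CC^n\times T$ with $Z$ at the origin. Choose a small
  closed ball $B$ around $0\in\CC^n$ that contains no rational cycle of $U_0$
  other than $Z$, and whose radius is a regular value of the distance function
  on $\calM_0$. By Ehresmann's theorem the preimages of $B$ in $\calM_0$ and
  $\calM_t$ are diffeomorphic compact manifolds with boundary for small $t$.
  Their Euler numbers are the Euler integrals over $B$ of the Euler numbers of
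  the fibers. By lemma \ref{vanish} these integrals are $e(Z)$ and $\sum
  e(Z')$.

  (iii): Apply (i) and (ii) to all non-zero cycles $\le Z$, and let $S'$ be the
  monoid generated by all the curves $C_{\alpha,t}$ that arise. The additive
  map $\pi:C_{\alpha,t}\mapsto Z_\alpha$ preserves intersection numbers. Let
  $b'$ be the multiplicity function on $S'$. By (ii) and lemma \ref{phi}, the
  series $\Phi(\pi_*b')$ and $\Phi(b)$ agree in all degrees $\le Z$. By the
  same lemma, so do $\pi_*b'$ and $b$.
\end{proof}

\begin{proposition}\label{positive}
  For every rational cycle $Z\neq0$ on a symplectic surface, $b(Z)$ is a
  non-negative integer.
\end{proposition}

\begin{proof}
  For $Z=\sum d_iC_i$ put $w(Z)=\sum d_i\,e(C_i)$, which is a positive integer
  by remark \ref{integral}. We use lexicographic induction on $(|Z|,w(Z))$, for
  all symplectic surfaces at once. Apply proposition \ref{conserve} to the
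  $s$-axis of a nodal deformation of the support of $Z$. By proposition
  \ref{nodal} it suffices to show that
  \begin{equation}\label{descent}
    \text{each nearby cycle $Z'$ is nodal or has $(|Z'|,w(Z'))<(|Z|,w(Z))$.}
  \end{equation}
  If a component of $Z'$ has a limit of size at least 2, then $|Z'|<|Z|$.
  Otherwise $|Z'|=|Z|$, and each component of $Z'$ tends to some $C_i$. Now
  $e(C_i)$ is the sum of the positive numbers $e(C_{\alpha,s})$ over the curves
  with limit $C_i$, and $C_{i,s}$ is one of these curves. So $w(Z')\le w(Z)$,
  and equality forces $C_{i,s}$ to be the only curve with limit $C_i$, for all
  $i$. In this case $Z'$ is supported on $D_s$ and is therefore nodal.
\end{proof}

\begin{remark}
  The proof gives $b(Z)$ a geometric meaning. It is the number of integral
  nodal rational curves in the class of $Z$ that come out of $Z$ in a finite
  sequence of deformations of its neighborhood.
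\end{remark}

Next we show that every failure of nodality is detected by the multiplicities.

\begin{proposition}\label{converse}
  Let $D$ be a reduced rational cycle that is not nodal. Then $b(C)\ge2$ for
  some component $C$ of $D$, or $b(Z)\ge1$ for some non-integral cycle $Z$
  supported on $D$.
\end{proposition}

\begin{proof}
  Assume that $b(C)=1$ for all components, so that all branches of $D$ are
  smooth. At some point $D$ has two tangent branches or three pairwise
  transverse ones. Let $Z$ be the sum of the two or three components containing
  them, with repetitions. We look for a non-integral cycle $\le Z$ of positive
  multiplicity. In the first case we may assume that the contact has order 2.
  Indeed, we can achieve this by deforming one branch in construction
  \ref{reglue}, and the deformed cycle has multiplicity at most $b(Z)$ by
  propositions \ref{conserve} and \ref{positive}.

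  Glue the normalizations of the two or three curves at the chosen point only,
  with the singularity formed by the chosen branches. The result $\tilde Z$ is
  a Kodaira curve of type III or IV. The map $\tilde Z\to U$ is locally an
  embedding, so it extends to a local isomorphism $f:\tilde U\to U$ from a
  symplectic surface containing $\tilde Z$.

  A sheaf $F\in M_{\tilde Z}$ has a non-zero section. As the structure sheaves
  of all proper subcurves have $\chi=1$, stability forces this section to be
  injective. So $F$ is the unique non-split extension of some $\calO_p$ by
  $\calO_{\tilde Z}$. Conversely, these extensions are stable and have $h^0=1$.
  Hence $e(M_{\tilde Z})$ is the topological Euler number of $\tilde Z$, which
  is 3 or 4, respectively.

  Take a nodal deformation $(U_s,D_s)$ and pull it back along $f$. The immersed
  spheres $C_{i,s}$ lift to $\tilde U_s$, giving a nodal cycle $\tilde Z_s$
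  whose dual graph is a circuit of length 2 or 3. By example \ref{small}~(i),
  $e(M_{\tilde Z_s})$ is only 2 or 3, respectively. So by proposition
  \ref{conserve} there is a further family of integral rational curves $\tilde
  C_s$ with limit $\le\tilde Z$.

  Near a general point of any component of $\tilde Z$, the preimage
  $f^{-1}(D_s)$ consists of just one branch of $\tilde Z_s$. Therefore
  $f(\tilde C_s)$ is not a component of $D_s$. Its limit $Z_1\le Z$ cannot be
  one of the $C_i$, because $b(C_i)=1$ is already accounted for by $C_{i,s}$.
  So $Z_1$ is not integral, and $b(Z_1)\ge b(f(\tilde C_s))\ge1$.
\end{proof}

We are now ready for the main result.

\begin{theorem}\label{thm-main}
  Let $X$ be a projective K3 surface.
  \begin{enumerate}
  \item[(i)] Equation \eqref{main} has a unique solution in non-negative
    integers $r_\beta$.
  \item[(ii)] We have $r_\beta=\sum b(Z)$, summed over the rational members $Z$
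    of $|\beta|$. The $b(Z)$ are non-negative integers. For integral $Z$ the
    number $b(Z)$ is the Euler number of the compactified Jacobian, and for
    non-integral nodal $Z$ it is zero.
  \item[(iii)] The number of integral rational curves in $|\beta|$ satisfies
    $N_\beta\le r_\beta$, with equality if all rational members of $|\beta|$
    are nodal.
  \item[(iv)] We have $N_\beta=r_\beta$ for all $\beta$ if and only if every
    finite union of rational curves on $X$ is nodal.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $M_\beta$ be the moduli space of stable sheaves on $X$ with Mukai vector
  $(0,\beta,1)$. It does not depend on the polarization. It is empty if
  $\beta^2<-2$, and otherwise deformation equivalent to the Hilbert scheme of
  $\beta^2/2+1$ points on $X$ (\cite{Y1}, \cite{Y2}; see also \cite[section
  6]{BM}). So $e(M_\beta)=G_{\beta^2/2+1}$ by \cite{Go}. The support map
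  $M_\beta\to|\beta|$ has fibers $M_Z$, and $|\beta|$ has finitely many
  rational members. Lemma \ref{vanish} therefore gives
    \[ G_{\beta^2/2+1}=\sum_{Z\in|\beta|\text{ rational}}e(Z). \]
  Let $\pi$ send a rational cycle to its class. By definition \ref{def-b} and
  lemma \ref{phi}, the function $r=\pi_*b$ is the unique solution of
  $\Phi(r)=\sum G_{\beta^2/2+1}\Li_3(x^\beta)$. Now (i), (ii) and (iii) follow
  from remark \ref{integral} and propositions \ref{nodal} and \ref{positive}.
  If $N_\beta=r_\beta$ for all $\beta$, then $b$ is 1 on all integral rational
  curves and 0 on all other rational cycles. So (iv) follows from proposition
  \ref{converse}.
\end{proof}


\section{Application to K3 surfaces of Picard rank one}\label{sec-appl}

Let $\Pic X=\ZZ L$ with $L$ ample and $L^2=2g-2$, and write $r_m=r_{mL}$. Let
$\Gamma$ be the graph with $r_m$ vertices of \emph{degree} $m$ for each $m$,
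with $m^2(g-1)+1$ loops at each of them, and with $mm'L^2$ edges between
distinct vertices of degrees $m$ and $m'$. We always truncate $\Gamma$ at a
sufficiently large degree. By proposition \ref{graph}~(i), equation
\eqref{main} becomes
\begin{equation}\label{rankone}
  G_{m^2(g-1)+1}=\sum_{\deg d=m}a_\Gamma(d),
\end{equation}
where $\deg d=\sum d_i\deg i$. To estimate $r_m$ we need to know that there are
no cancellations in this sum.

\begin{lemma}\label{a-positive}
  We have $e(Z)\ge0$ for all cycles on symplectic surfaces, and
  $a_{\Gamma'}(d)\ge0$ for all graphs $\Gamma'$.
\end{lemma}

\begin{proof}
  Every graph is the dual graph of a nodal rational cycle: glue neighborhoods
  of the zero section of $T^*\PP^1$ by the maps $(u,v)\mapsto(v,-u)$. So by
  proposition \ref{nodal} and lemma \ref{vanish} it is enough to prove the
  first statement for rational cycles. We use induction on $(|Z|,w(Z))$. By
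  \eqref{descent} and proposition \ref{conserve}~(ii), we only have to treat
  nodal cycles $Z=\sum d_iC_i$, assuming the result for all smaller sizes.

  Suppose first that $Z$ has at least two components. In construction
  \ref{reglue} take $s=0$, and let $\Delta$ be a disc in a general line of the
  hyperplane $\sum d_i\varepsilon_i=0$. The limits $Z_\alpha$ in proposition
  \ref{conserve} have period zero on $\Delta$, so they are proportional to $Z$.
  In particular $|Z_\alpha|\ge2$. Hence all nearby cycles have smaller size
  than $Z$, and $e(Z)\ge0$.

  If $Z$ has one component, apply proposition \ref{graph}~(iii) to a double
  cover of its dual graph that has no loops. The terms supported on both
  vertices are non-negative by the first case, and the others by example
  \ref{small}~(ii).
\end{proof}

\begin{corollary}\label{rare}
  Let $y=\exp(-4\pi\sqrt{g-1})$. On every K3 surface of genus $g$ and Picard
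  rank one,
    \[ \limsup_{m\to\infty}\left(\frac{N_{mL}}{G_{m^2(g-1)+1}}\right)^{1/m}
       \le(1+y)^{-(2g-2)G_g}<1. \]
\end{corollary}

\begin{proof}
  Let $m\ge2$ and $E=m(2g-2)G_g$. Choose a covering $\tilde\Gamma\to\Gamma$ of
  some finite degree $N$ without loops and multiple edges. As $r_1=G_g$, each
  of its $Nr_m$ vertices of degree $m$ has $E$ neighbors of degree 1. Such a
  vertex together with any $k$ of these neighbors spans a connected subgraph,
  which contributes at least 1 by example \ref{small}~(i). From
  \eqref{rankone}, proposition \ref{graph}~(iii) and lemma \ref{a-positive} we
  obtain
    \[ r_m\binom Ek\le G_{(m+k)^2(g-1)+1}\le \exp(2\pi)\,y^{-m-k}, \]
  using the standard bound $G_n\le\exp(4\pi\sqrt n)$. Multiplying by $y^k$ and
  summing over $0\le k\le E$ gives $r_m(1+y)^E\le(E+1)\exp(2\pi)\,y^{-m}$. The
  claim follows, since $N_{mL}\le r_m$ and $\log G_n\sim4\pi\sqrt n$.
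\end{proof}

\begin{example}\label{low}
  Let us solve \eqref{rankone} for $m\le3$. Choose a covering $\tilde\Gamma$
  without circuits of length $\le3$. By example \ref{small}, the only vectors
  $\tilde d$ of size $\le3$ that contribute are paths with all multiplicities
  1, and each contributes 1. Counting these paths and dividing by the degree of
  the covering we get, with $h=L^2$ and $r_1=G_g$,
  \begin{align*}
    r_2&=G_{4g-3}-h\tbinom{r_1}2-g\,r_1,\\
    r_3&=G_{9g-8}-2h\,r_1r_2-3h^2\tbinom{r_1}3
         -\big(\tbinom h2+2gh\big)\,r_1(r_1-1)-\tbinom{2g}2\,r_1.
  \end{align*}
  The first line is the formula of \cite{Ga} and \cite{W}. For $g=2$ we have
  $r_1=324$, $r_2=70956$ and $G_{10}=639249300$. The four corrections to $r_3$
  are given in the following table, where $C_i\in|L|$ and $C'\in|2L|$.
    \[ \begin{array}{|c|c|c|c|}\hline
         C_1+C' & C_1+C_2+C_3 & 2C_1+C_2 & 3C_1\\ \hline
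         91958976 & 67395888 & 941868 & 1944\\ \hline
       \end{array} \]
  Hence $r_3=478950624$.
\end{example}

To finish, we verify that this last number is enumerative. Let $X$ be the
double plane $w^2=f$ for a very general ternary sextic form $f$, and let $L$ be
the pull-back of a line. Then $\Pic X=\ZZ L$.

\begin{lemma}\label{double}
  All rational members of $|3L|$ are nodal.
\end{lemma}

\begin{proof}
  A member of $|3L|$ is either the pull-back of a plane cubic, or of the form
  $w=c$ for a cubic form $c$. We show that in both cases the forms $f$
  admitting a non-nodal rational member do not fill the 28-dimensional space of
  sextic forms.

  A curve $w=c$ is isomorphic to the plane sextic $c^2-f=0$. It is integral,
  because all members of $|L|$ and $|2L|$ are pull-backs. The equations of
  integral rational sextics form an irreducible variety of dimension 18 whose
  general member is nodal. So non-nodal ones give a family of forms $f$ of
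  dimension at most $17+10=27$.

  Now let $B$ be a reduced plane curve of degree $n\le3$ whose preimage is
  rational. Let $B_1,\dots,B_k$ be its components and $n_j$ their degrees. The
  preimage of $B_j$ is irreducible, since otherwise it would consist of two
  conjugate members of $|L|$. So $B_j$ is rational, and $f$ pulls back to its
  normalization as $u_jv_j^2$, with binary forms $u_j$ and $v_j$ of degrees 2
  and $3n_j-1$.

  In the space of all tuples $(u_j,v_j)$, of dimension $3n+3k$, let $W$ be the
  set of those for which the $u_jv_j^2$ descend to a section of $\calO_B(6)$.
  It is given by $\delta$ equations, where $\delta$ is the total
  $\delta$-invariant of $B$. We claim that $W$ has codimension $\delta$.

  If $B$ is nodal, each normalization contains at most two points over nodes.
  So the values of $u_j$ and $v_j$ at these points are independent coordinates.
  The equations have the form $uv^2=u'v'^2$ in disjoint sets of these
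  coordinates, and $W$ is irreducible of codimension $\delta$.

  Otherwise $B$ is a cuspidal cubic, a conic with a tangent line, or three
  concurrent lines, and $\delta=k$. The equations concern the 1-jets of the
  $u_jv_j^2$ at the singular point. For the cusp there is one non-trivial
  equation. In the other two cases the equations can be solved for $\delta$ of
  the jet coefficients of the $u_j$ if at most one $v_j$ vanishes at the point.
  The locus where all $v_j$ vanish there has codimension $\delta$. For three
  lines with exactly two $v_j$ vanishing, the remaining $u_j$ has to vanish as
  well, which again gives three conditions. This proves the claim.

  Rescaling the $u_j$ and $v_j$ shows that the image of $W$ in
  $H^0(\calO_B(6))$ has dimension at most $3n+2k-\delta$. This space has
  dimension $6n+k-\delta$, and sextic forms restrict onto it. So for given $B$
  the forms $f$ in question have codimension at least $3n-k$. The non-nodal $B$
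  depend on only $3n-k-1$ parameters, and therefore do not occur.

  The nodal $B$ depend on $3n-k$ parameters. So it remains to see that the
  preimage of $B$ is nodal for a general point of $W$. For general $v_j$, the
  admissible $(u_j)$ are the sections of a line bundle on $B$ of degree 2 on
  each component, and this bundle has no base points. Hence in general the
  $u_jv_j$ have simple zeros, none of them over a node. The preimage of $B$
  then has nodes over the nodes of $B$ and over the zeros of the $v_j$, and no
  other singularities.
\end{proof}

Theorem \ref{thm-main}~(iii) and example \ref{low} now give the following.

\begin{corollary}
  The double cover of $\PP^2$ branched along a very general sextic contains
  exactly $478950624$ integral rational curves in $|3L|$. All of them are
  nodal.
\end{corollary}


\begin{thebibliography}{KMPS}

\bibitem[BM]{BM} A. Bayer, E. Macr\`i, \emph{Projectivity and birational
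  geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. \textbf{27}
  (2014).

\bibitem[Be]{Be} A. Beauville, \emph{Counting rational curves on K3 surfaces},
  Duke Math. J. \textbf{97} (1999).

\bibitem[Br1]{Br1} T. Bridgeland, \emph{An introduction to motivic Hall
  algebras}, Adv. Math. \textbf{229} (2012).

\bibitem[Br2]{Br2} T. Bridgeland, \emph{Hall algebras and curve-counting
  invariants}, J. Amer. Math. Soc. \textbf{24} (2011).

\bibitem[C1]{C1} X. Chen, \emph{Rational curves on K3 surfaces}, J. Algebraic
  Geom. \textbf{8} (1999).

\bibitem[C2]{C2} X. Chen, \emph{A simple proof that rational curves on K3 are
  nodal}, Math. Ann. \textbf{324} (2002).

\bibitem[D]{D} T. Dedieu, \emph{Enumerative geometry of K3 surfaces},
  arXiv:2603.11136.

\bibitem[FGS]{FGS} B. Fantechi, L. G\"ottsche, D. van Straten, \emph{Euler
  number of the compactified Jacobian and multiplicity of rational curves},
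  J. Algebraic Geom. \textbf{8} (1999).

\bibitem[Ga]{Ga} A. Gathmann, \emph{The number of plane conics 5-fold tangent
  to a given curve}, arXiv:math/0202002.

\bibitem[Go]{Go} L. G\"ottsche, \emph{The Betti numbers of the Hilbert scheme
  of points on a smooth projective surface}, Math. Ann. \textbf{286} (1990).

\bibitem[HLR]{HLR} T. Hausel, E. Letellier, F. Rodriguez-Villegas,
  \emph{Arithmetic harmonic analysis on character and quiver varieties}, Duke
  Math. J. \textbf{160} (2011).

\bibitem[J]{J} D. Joyce, \emph{Configurations in abelian categories III.
  Stability conditions and identities}, Adv. Math. \textbf{215} (2007).

\bibitem[JS]{JS} D. Joyce, Y. Song, \emph{A theory of generalized
  Donaldson--Thomas invariants}, Mem. Amer. Math. Soc. \textbf{217} (2012).

\bibitem[KMPS]{KMPS} A. Klemm, D. Maulik, R. Pandharipande, E. Scheidegger,
  \emph{Noether--Lefschetz theory and the Yau--Zaslow conjecture}, J. Amer.
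  Math. Soc. \textbf{23} (2010).

\bibitem[LL]{LL} J. Lee, N. C. Leung, \emph{Yau--Zaslow formula on K3 surfaces
  for non-primitive classes}, Geom. Topol. \textbf{9} (2005).

\bibitem[LW]{LW} J. Li, B. Wu, \emph{Note on a conjecture of Gopakumar--Vafa},
  Chinese Ann. Math. Ser. B \textbf{27} (2006).

\bibitem[Ma]{Ma} D. Maulik, \emph{Stable pairs and the HOMFLY polynomial},
  Invent. Math. \textbf{204} (2016).

\bibitem[Me]{Me} A. Mellit, \emph{Integrality of Hausel--Letellier--Villegas
  kernels}, Duke Math. J. \textbf{167} (2018).

\bibitem[ORV]{ORV} A. Okounkov, N. Reshetikhin, C. Vafa, \emph{Quantum
  Calabi--Yau and classical crystals}, in: The unity of mathematics,
  Birkh\"auser, 2006.

\bibitem[PT1]{PT1} R. Pandharipande, R. Thomas, \emph{Curve counting via stable
  pairs in the derived category}, Invent. Math. \textbf{178} (2009).

\bibitem[PT2]{PT2} R. Pandharipande, R. Thomas, \emph{The 3-fold vertex via
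  stable pairs}, Geom. Topol. \textbf{13} (2009).

\bibitem[Pa]{Pa} J. Pardon, \emph{Universally counting curves in Calabi--Yau
  threefolds}, arXiv:2308.02948.

\bibitem[RR]{RR} J.-P. Ramis, G. Ruget, \emph{Complexe dualisant et
  th\'eor\`emes de dualit\'e en g\'eom\'etrie analytique complexe}, Publ. Math.
  IH\'ES \textbf{38} (1970).

\bibitem[S]{S} C. Simpson, \emph{Moduli of representations of the fundamental
  group of a smooth projective variety I}, Publ. Math. IH\'ES \textbf{79}
  (1994).

\bibitem[T1]{T1} Y. Toda, \emph{Generating functions of stable pair invariants
  via wall-crossings in derived categories}, Adv. Stud. Pure Math. \textbf{59}
  (2010).

\bibitem[T2]{T2} Y. Toda, \emph{Multiple cover formula of generalized DT
  invariants II: Jacobian localizations}, arXiv:1108.4993.

\bibitem[W]{W} B. Wu, \emph{The number of rational curves on K3 surfaces},
  arXiv:math/0602280.

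\bibitem[YZ]{YZ} S.-T. Yau, E. Zaslow, \emph{BPS states, string duality, and
  nodal curves on K3}, Nuclear Phys. B \textbf{471} (1996).

\bibitem[Y1]{Y1} K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian
  surfaces}, Math. Ann. \textbf{321} (2001).

\bibitem[Y2]{Y2} K. Yoshioka, \emph{Stability and the Fourier--Mukai transform
  II}, Compos. Math. \textbf{145} (2009).

\end{thebibliography}

\end{document}
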